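\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[The nef and abundant base point free theorem]
{The nef and abundant base point free theorem\\
---a short proof by Koll\'ar's vanishing theorem---}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
We give a short proof of the base point free theorem of Kawamata, Fukuda,
and Fujino for log canonical pairs. It rests on Koll\'ar's classical
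theorem on direct images from non-singular varieties, and needs neither a
canonical bundle formula nor Hodge theory on reducible varieties. It also
removes the rank one assumption from Fujino's version for sub lc pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to deduce the following theorem of Fujino
\cite[Theorem 1.1]{fujino-bpf} directly from Koll\'ar's torsion-free and
vanishing theorem.

\begin{thm}[cf.~Theorem \ref{general}]\label{main}
Let $\pi:X\to S$ be a proper surjective morphism of varieties, let $\eta$
be the generic point of $S$, and let $(X,B)$ be an lc pair. A
$\Q$-Cartier $\Q$-divisor $H$ on $X$ is $\pi$-semi-ample provided that
\begin{itemize}
\item[(a)] $H$ is $\pi$-nef,
\item[(b)] $H-(K_X+B)$ is $\pi$-nef and $\pi$-abundant,
\item[(c)] for some rational number $a>1$, we have
$\kappa(X_\eta,(aH-(K_X+B))_\eta)\geq 0$ and
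$\nu(X_\eta,(aH-(K_X+B))_\eta)=\nu(X_\eta,(H-(K_X+B))_\eta)$, and
\item[(f)] some positive Cartier multiple of $H$ restricts to a
$\pi$-generated line bundle on the non-klt locus $\Nklt(X,B)$.
\end{itemize}
\end{thm}

The klt case goes back to Kawamata \cite[Theorem 6.1]{kawamata} and the
dlt case to Fukuda \cite{fukuda}, both with $S$ a point. Two methods have
been available. Kawamata and Fukuda run the X-method with the help of
injectivity and non-vanishing theorems on generalized normal crossing
varieties. A gap in the original proof of that injectivity theorem is
described in \cite[5.1]{fujino-kawamata}; for later treatments, see
\cite{kawamata-gnc} and \cite{ambro-inj}. Fujino
\cite{fujino-kawamata}, \cite{fujino-bpf} applies Ambro's canonical
bundle formula \cite{ambro}, which comes from variation of Hodge
structure. He moves the pair and a saturation condition on b-divisors to
the base of the Iitaka fibration, and runs the X-method there. When
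$(X,B)$ is klt and $H=K_X+B$, one can also appeal to the finite
generation of the log canonical ring (see
\cite[Remark 2.7]{fujino-kawamata}).

Our proof is a single run of the X-method on a non-singular variety.
Besides resolution of singularities and standard facts on nef and ample
divisors, it quotes two results: Koll\'ar's theorem for klt boundaries
(Theorem \ref{kollar}), and Kawamata's description of nef and abundant
divisors (Proposition \ref{good}). The latter is also the first step of
both earlier methods. We do not assume Shokurov's non-vanishing theorem
or any base point free theorem.

\begin{say}[Motivation]
After a birational modification, $H$ is the pull-back of a nef divisor
$D$ by a fibration $f:Y\to Z$. The X-method leads to a divisor $E$ on $Y$
lying over a subvariety $W$ of the stable base locus of $D$, with
$D|_W\equiv 0$. It remains to find sections on $E$. An Euler
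characteristic argument provides them once we have a vanishing theorem
that requires ampleness {\em only on $W$}. Since positivity is available
only from $Z$, we cannot in general make $E$ irreducible. This is why
reducible varieties enter Kawamata's proof.

We change the ambient space instead. If we blow up a hyperplane section
of $W$, then the strict transform of $W$ becomes a fiber of a morphism to
$\mathbb P^n$. A divisor that is ample on a fiber is relatively ample
near it. So the vanishing we need is a case of Koll\'ar's theorem on the
non-singular ambient variety, applied over a neighborhood of one point.
The singularities of $E$ play no role.
\end{say}

\begin{say}[Background]
The frame of the argument is known. Lemma \ref{disjoint} is Fukuda's
\cite[Proposition 5]{fukuda}, whose two cases he credits to Fujino and to
Keel--Matsuki--McKernan. Cutting down a center by a very singular
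divisor, and comparing Euler characteristics in the numerically trivial
case, are Shokurov's ideas \cite{shokurov}. We arrange them as in
\cite[Section 3]{fujino-non}, which is the closest model for our proof.
There, the vanishing on a minimal lc center is derived from dlt blow-ups
or from Ambro's vanishing theorem for quasi-log varieties (see
\cite[Theorem 2.5 and Remark 2.6]{fujino-non}). Making a subvariety
contractible by blowing up a hyperplane section of it is a classical
construction. What seems to be new is its use, through Theorem
\ref{local}, in place of those results.
\end{say}

The paper is arranged as follows. In Section \ref{sec2}, we recall
Koll\'ar's theorem and localize it at a fiber. In Section \ref{sec3}, we
prove a base point free theorem for divisors that come from the base of a
fibration. In Section \ref{sec4}, we deduce Theorem \ref{main}, together
with its extension to sub lc pairs.

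\begin{notation}
For a $\Q$-divisor $B$, we write $B=B_+-B_-$, where $B_+$ and $B_-$ are
effective and have no common components. The sum of the components of
coefficient one is $B^{=1}$. The symbols $\lceil B\rceil$,
$\lfloor B\rfloor$, and $\{B\}$ have their usual meanings. {\em Sub lc}
and {\em sub klt} are defined like lc and klt, but $B$ need not be
effective. The closed set $\Nklt(X,B)$ where $(X,B)$ is not sub klt
carries its reduced structure. We abbreviate simple normal crossing to
{\em snc}. The zero set of an ideal sheaf $\mathfrak a$ is
$V(\mathfrak a)$. On a variety projective over an affine variety $S$,
{\em nef} and {\em big} mean nef and big over $S$.
\end{notation}

The ground field $k$ is algebraically closed of characteristic zero.

\section{Koll\'ar's vanishing theorem revisited}\label{sec2}

In this section, $f:Y\to Z$ is a projective surjective morphism of
varieties, $Y$ is non-singular, and $\varphi:Z\to S$ is a projective
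morphism to an affine variety.

\begin{defn}[Adjoint divisor]\label{adjoint}
Let $W\subseteq Z$ be a closed subvariety. A Cartier divisor $L$ on $Y$
is {\em adjoint along $W$} if
$$
L\sim_{\Q}K_Y+\Theta+P+f^*N,
$$
where $\Theta$ is a $\Q$-divisor with snc support and coefficients in
$[0,1)$, $P$ is a semi-ample $\Q$-divisor, and
$N\in\operatorname{Pic}(Z)\otimes\Q$ is ample on $W$. When $W=Z$, we
simply call $L$ {\em adjoint}.
\end{defn}

\begin{thm}[Koll\'ar]\label{kollar}
If $L$ is adjoint, then $R^qf_*\cO_Y(L)$ is torsion-free and
$H^p(Z,R^qf_*\cO_Y(L))=0$ for all $p>0$ and $q\geq 0$.
\end{thm}

See \cite[Theorem 2.1]{kollar1} and \cite[Chapter 10]{kollar2}. The
relative form is the case of \cite[Theorem 6.3]{fujino-fund} in which the
boundary has no reduced part. We may take $P=0$ when comparing with these
references, since Bertini's theorem lets us absorb $P$ into $\Theta$. The
Lefschetz principle carries the statement from $\mathbb C$ to $k$.

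\begin{cor}\label{lift}
Let $L$ be adjoint and let $E$ be an effective Cartier divisor on $Y$
with $f(E)\neq Z$.
\begin{itemize}
\item[(1)] The map $H^0(Y,\cO_Y(L+E))\to H^0(E,\cO_E(L+E))$ is
surjective.
\item[(2)] If $L+E$ is also adjoint, then $H^p(Z,f_*\cO_E(L+E))=0$ for
all $p>0$.
\end{itemize}
\end{cor}

\begin{proof}
The sheaf $f_*\cO_E(L+E)$ is torsion and $R^1f_*\cO_Y(L)$ is
torsion-free. Hence
$$
0\to f_*\cO_Y(L)\to f_*\cO_Y(L+E)\to f_*\cO_E(L+E)\to 0
$$
is exact. Take cohomology and apply Theorem \ref{kollar}.
\end{proof}

The next theorem is the key to this paper. The divisor $E$ in it may be
reducible and non-reduced.

\begin{thm}[Vanishing on a fiber]\label{local}
Let $W\subsetneq Z$ be a closed subvariety that is projective over $k$.
Let $E$ be an effective Cartier divisor on $Y$ such that $L$ and $L+E$
are adjoint along $W$. Suppose that there are a morphism
$\psi:Y\to\mathbb P^n$ and a closed point $o\in\mathbb P^n$ with
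$$
\Supp E\subseteq\psi^{-1}(o)\subseteq f^{-1}(W)
$$
as sets. Then $H^p(Z,f_*\cO_E(L+E))=0$ for all $p>0$.
\end{thm}

\begin{proof}
We may assume $E\ne 0$. Let $Z'\subseteq Z\times\mathbb P^n$ be the image
of $g=(f,\psi)$. We have projective morphisms
$$
Y\overset{g}{\longrightarrow}Z'\overset{\rho}{\longrightarrow}
S\times\mathbb P^n,\qquad \rho=\varphi\times\mathrm{id}.
$$
Since $S$ is affine, $\varphi(W)$ is a point $s$. As sets,
$$
g(E)\subseteq\rho^{-1}(s,o)\subseteq W\times\{o\}.
$$
Consider the two classes $N$ that Definition \ref{adjoint} provides for
$L$ and $L+E$. Their pull-backs to $Z'$ are ample on the fiber
$\rho^{-1}(s,o)$. By the openness of ampleness
\cite[Th\'eor\`eme 4.7.1]{ega}, they are ample on $Z'_U=\rho^{-1}(U)$ for
some affine open neighborhood $U$ of $(s,o)$. Thus $L$ and $L+E$ are
adjoint for $g^{-1}(Z'_U)\to Z'_U\to U$. Moreover, $g(E)\neq Z'_U$
because $Z'_U$ dominates $Z$.

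By Corollary \ref{lift} (2), $g_*\cO_E(L+E)$ has no higher cohomology.
The first projection maps its support homeomorphically onto a closed
subset of $Z$. Therefore its direct image $f_*\cO_E(L+E)$ has the same
cohomology.
\end{proof}

\section{Base point free theorem; fibered case}\label{sec3}

This section is devoted to the following theorem.

\begin{thm}\label{fibered}
Let $f:Y\to Z$ and $\varphi:Z\to S$ be projective surjective morphisms of
varieties, with $Y$ non-singular, $S$ affine, and $f_*\cO_Y=\cO_Z$. Let
$B$ be a $\Q$-divisor on $Y$ with snc support and coefficients at most
one, and put $T=B^{=1}$. Let $D$ be a nef Cartier divisor on $Z$ and put
$H=f^*D$. Suppose that
\begin{itemize}
\item[(1)] $rH-(K_Y+B)\sim_{\Q}f^*M$ for some $r\in\Q$ and some nef and
big $\Q$-Cartier $\Q$-divisor $M$ on $Z$,
\item[(2)] $($Saturation condition$)$
$H^0(Y,\cO_Y(mH+\lceil B_-\rceil))=H^0(Y,\cO_Y(mH))$ for all $m\geq 1$,
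and
\item[(3)] $\cO_T(H)$ is generated by global sections.
\end{itemize}
Then $D$ is semi-ample.
\end{thm}

\begin{say}[Set-up]\label{setup}
We may assume $\dim S>0$. Indeed, if $S$ is a point, we take the product
of all the data with $\mathbb A^1$, which affects neither the hypotheses
nor the conclusion. Fix an ample Cartier divisor $A$ on $Z$ and put
$$
\Sigma=\bigcap_{m\geq 1}\Bs|mD|.
$$
By noetherianity, $\Sigma=\Bs|mD|$ for some $m$, so our goal is
$\Sigma=\emptyset$. Note that $Z$ is normal and
$\Bs|mH|=f^{-1}(\Bs|mD|)$, because $f_*\cO_Y=\cO_Z$.

We freely replace $Y$ by a higher non-singular model $\mu:Y'\to Y$, with
$\mu$ projective and birational, and keep the same letters. The divisor
$B$, and each divisor $\Delta$ as in Definition \ref{adm} below, is then
replaced by its crepant pull-back, given by
$K_{Y'}+\Delta_{Y'}=\mu^*(K_Y+\Delta)$. Models are always chosen so that
the union of the supports of the divisors under discussion is snc. The
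hypotheses persist. This is clear for (1). For (2), push divisors forward
by $\mu$. For (3), note that $\mu(B_{Y'}^{=1})\subseteq T$.

For a non-zero ideal sheaf $\mathfrak a\subseteq\cO_Z$, we pass to a
model on which $\mathfrak a\cO_Y$ is invertible, and write
$\mathfrak a\cO_Y=\cO_Y(-F(\mathfrak a))$.
\end{say}

\begin{defn}[Admissible divisor and center]\label{adm}
Let $\varepsilon>0$ be rational. A $\Q$-divisor $\Delta\geq B$ with snc
support on some model $Y$ is {\em $\varepsilon$-admissible} if
$$
P=f^*(tD-\varepsilon A)-(K_Y+\Delta)
$$
is semi-ample for some $t\in\Q$. It is {\em admissible} if this holds for
some $\varepsilon$. It is {\em lc} (resp.~{\em klt}) {\em over $\Sigma$}
if all its components that meet $f^{-1}(\Sigma)$ have coefficient
$\leq 1$ (resp.~$<1$). These conditions do not change under crepant
pull-back.

A subvariety $W\subseteq\Sigma$ is a {\em center} if $W=f(E_0)$ for a
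component $E_0$ of $\Delta^{=1}$, where $\Delta$ is admissible and lc
over $\Sigma$.
\end{defn}

\begin{say}[Basic properties]\label{basic}
We record three facts.

(i) If $\Delta$ is $\varepsilon$-admissible, then
$$
mH-\lfloor\Delta\rfloor=K_Y+\{\Delta\}+P+f^*(\varepsilon A+(m-t)D).
$$
So $mH-\lfloor\Delta\rfloor$ is adjoint for $m\geq t$. If $W$ is
projective and $D|_W\equiv 0$, then it is adjoint along $W$ for {\em
every} integer $m$.

(ii) Suppose in addition that $\mathfrak a\otimes\cO_Z(uA+vD)$ is
generated by global sections, where $u,v\geq 0$ and $\mathfrak a\neq 0$.
Then $f^*(uA+vD)-F(\mathfrak a)$ is free. Hence $\Delta+cF(\mathfrak a)$
is $(\varepsilon-cu)$-admissible for every rational $c>0$ with
$cu<\varepsilon$.

(iii) By Kodaira's lemma, $M\sim_{\Q}2\alpha A+G$ with $\alpha>0$
rational and $G\geq 0$. On a suitable model, put
$\Delta_0=B+\delta f^*G$, where the rational number $0<\delta<1$ is so
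small that $\lfloor\Delta_0\rfloor=\lfloor B\rfloor$. Then $\Delta_0$ is
$\varepsilon_0$-admissible for $\varepsilon_0=\delta\alpha$, because
$$
f^*(rD-\varepsilon_0A)-(K_Y+\Delta_0)\sim_{\Q}
f^*((1-\delta)M+\varepsilon_0A).
$$
\end{say}

The condition (3) is used only in the next lemma.

\begin{lem}[{cf.~\cite[Proposition 5]{fukuda}}]\label{disjoint}
We have $f(T)\cap\Sigma=\emptyset$. In particular, $\Delta_0$ is klt over
$\Sigma$.
\end{lem}

\begin{proof}
Suppose first that a component $T_0$ of $T$ maps onto $Z$, and let
$T_0\to Z_0\to Z$ be the Stein factorization. Let $z\in Z$ be a closed
point. By (3), the pull-back of $\cO_Z(D)$ to $Z_0$ has a section that
vanishes at none of the finitely many points over $z$. Since $Z$ is
normal, the norm of this section is a section of a positive multiple of
$D$, and it does not vanish at $z$. So $\Sigma=\emptyset$.

Suppose next that $f(T)\neq Z$. For $m\gg 0$, the divisor
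$mH-\lfloor\Delta_0\rfloor=mH+\lceil B_-\rceil-T$ is adjoint. By (2) and
Corollary \ref{lift} (1), the composite
$$
H^0(Y,\cO_Y(mH))\to H^0(T,\cO_T(mH))\to H^0(T,\cO_T(mH+\lceil B_-\rceil))
$$
is surjective. The second map is injective, as $T$ is reduced and has no
component in common with $B_-$. Hence the first map is surjective, and
$\Bs|mH|\cap T=\emptyset$ by (3).
\end{proof}

All our centers are produced by the following lemma.

\begin{lem}\label{threshold}
Let $\Delta$ be $\varepsilon$-admissible and lc over $\Sigma$. Let
$\mathfrak a\neq 0$ be an ideal sheaf with $V(\mathfrak a)\subseteq\Sigma$
such that $\mathfrak a\otimes\cO_Z(uA+vD)$ is generated by global
sections, where $u,v\geq 0$. Suppose that $\Delta+\lambda F(\mathfrak a)$
is not lc over $\Sigma$ for some rational $\lambda>0$ with
$\lambda u<\varepsilon$.

Then there are an $\varepsilon'$-admissible divisor $\Delta'$, klt over
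$\Sigma$, and a rational number $c>0$ with $cu<\varepsilon'$, such that
$\Delta'+cF(\mathfrak a)$ is lc but not klt over $\Sigma$. In particular,
$V(\mathfrak a)$ contains a center.
\end{lem}

\begin{proof}
For a rational number $0<\theta<1$, put
$\Delta'=(1-\theta)\Delta+\theta\Delta_0$ and
$\varepsilon'=(1-\theta)\varepsilon+\theta\varepsilon_0$. Then $\Delta'$
is $\varepsilon'$-admissible, and it is klt over $\Sigma$ by Lemma
\ref{disjoint}. Take $\theta$ so small that $\lambda u<\varepsilon'$ and
$\Delta'+\lambda F(\mathfrak a)$ is not lc over $\Sigma$. Let $c$ be the
largest number for which $\Delta'+cF(\mathfrak a)$ is lc over $\Sigma$.
It is rational, and $0<c<\lambda$.

The divisor $\Delta'+cF(\mathfrak a)$ is admissible by \ref{basic} (ii).
Some component of $F(\mathfrak a)$ has coefficient one in it, and the
image of this component is a center in $V(\mathfrak a)$.
\end{proof}

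\begin{lem}[{cf.~\cite[Section 3]{fujino-non}}]\label{minimal}
Suppose that $\Sigma\neq\emptyset$. Then centers exist. If $W$ is a
center of the smallest dimension, then $W\neq Z$, $W$ is projective over
$k$, and $D|_W\equiv 0$.
\end{lem}

\begin{proof}
If $\Sigma\neq Z$, let $\mathfrak a$ be the base ideal of $|vD|$, where
$\Bs|vD|=\Sigma$. If $\Sigma=Z$, let $v=0$ and
$\mathfrak a=\mathfrak m_s\cO_Z$ for a closed point $s\in S$; this ideal
is non-zero because $\dim S>0$. In both cases, Lemma \ref{threshold}
applies to $\Delta_0$ with $u=0$ and $\lambda\gg 0$. So there is a center
different from $Z$.

Let $W=f(E_0)$ be a center of the smallest dimension $d$. Here $E_0$ is a
component of $\Delta^{=1}$, and $\Delta$ is $\varepsilon$-admissible and
lc over $\Sigma$. Suppose that $W$ is not projective or that
$D|_W\not\equiv 0$. Then $d\geq 1$. We will find a smaller center.

Take a general closed point $y\in E_0$ and put $w=f(y)$. Then $y$ lies on
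no other component of $\Delta$, $W$ is non-singular at $w$, and
$E_0\to W$ is smooth at $y$. Fix an integer $C>(d+1)/\varepsilon$. We
claim that there is an integer $j\geq 0$ such that
$$
\dim_kH^0(W,\cO_W(u(A+jD)))>\dim_k\cO_{W,w}/\mathfrak m_w^{Cu}
=\binom{Cu+d-1}{d}
$$
for all $u\gg 0$. If $W$ is not projective, then $\dim\varphi(W)>0$. The
space on the left is a non-zero torsion-free module over the coordinate
ring of $\varphi(W)$, so its dimension is infinite. If $W$ is projective,
then $D\cdot A^{d-1}\cdot W>0$, since $D|_W$ is nef and not numerically
trivial. So $(A+jD)^d\cdot W>C^d$ for large $j$, and the claim follows
from the asymptotic Riemann--Roch theorem.

Take $u\gg 0$ and put $q=Cu$. Since $A+jD$ is ample, the claim and
Serre's vanishing theorem give a section $\sigma$ of $\cO_Z(u(A+jD))$
such that $\sigma|_W$ is non-zero and vanishes to order at least $q$ at
$w$. We may also assume that $\mathcal I_W\otimes\cO_Z(u(A+jD))$ is
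generated by global sections. Then the same holds with $\mathcal I_W$
replaced by $\mathfrak a=\mathcal I_W+(\sigma)$, and
$V(\mathfrak a)\subsetneq W$.

Choose part of a system of local coordinates $x_0,x_1,\dots,x_d$ on $Y$
at $y$, such that $E_0=(x_0=0)$ and $x_1,\dots,x_d$ restrict on $E_0$ to
the pull-backs of local coordinates of $W$ at $w$. Then
$$
\mathfrak a\cO_{Y,y}\subseteq(x_0)+(x_1,\dots,x_d)^q.
$$
Consider the exceptional divisor of the weighted blow-up of
$(x_0,x_1,\dots,x_d)$ with weights $(q,1,\dots,1)$. It lies over $w$. On
a model where it appears, its coefficient in $\Delta$ is
$q-(q+d-1)=1-d$, and its coefficient in $F(\mathfrak a)$ is at least $q$.
Hence $\Delta+\lambda F(\mathfrak a)$ is not lc over $\Sigma$ for
$\lambda=(d+1)/q$. As $\lambda u=(d+1)/C<\varepsilon$, Lemma
\ref{threshold} gives a center in $V(\mathfrak a)\subsetneq W$. This
contradicts the choice of $W$.
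\end{proof}

\begin{proof}[Proof of Theorem \ref{fibered}]
Suppose that $\Sigma\neq\emptyset$. Let $W$ be as in Lemma \ref{minimal},
and let $\Delta$ be an admissible divisor that exhibits $W$ as a center.
For some $u>0$, choose sections $\sigma_0,\dots,\sigma_n$ of $\cO_Z(uA)$
such that $\sigma_0|_W\neq 0$ and $\sigma_1,\dots,\sigma_n$ generate
$\mathcal I_W\otimes\cO_Z(uA)$. Put
$\mathfrak b=\mathcal I_W+(\sigma_0)$.

For every $\lambda>0$, the divisor $\Delta+\lambda F(\mathcal I_W)$ is
not lc over $\Sigma$. So Lemma \ref{threshold} applies to
$\mathfrak a=\mathcal I_W$ and gives $\Delta'$ and $c$. We put
$$
\Delta_1=\Delta'+cF(\mathfrak b),\qquad
\Delta_2=\Delta'+cF(\mathcal I_W),\qquad
E=\lfloor\Delta_2\rfloor-\lfloor\Delta_1\rfloor.
$$
Then $\Delta_1\leq\Delta_2$, both are admissible by \ref{basic} (ii), and
$\Delta_2$ is lc but not klt over $\Sigma$. The divisor $\Delta_1$ is klt
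over $\Sigma$. Otherwise a component of $F(\mathfrak b)$ would have
coefficient one in $\Delta_1$ and would give a center in
$V(\mathfrak b)\subsetneq W$.

The sections $\sigma_0,\dots,\sigma_n$ generate
$\cO_Y(uf^*A-F(\mathfrak b))$, so they define a morphism
$$
\psi=(\sigma_0:\dots:\sigma_n):Y\to\mathbb P^n.
$$
The sections $\sigma_1,\dots,\sigma_n$ generate the subsheaf
$\cO_Y(uf^*A-F(\mathcal I_W))$. Thus, for $o=(1:0:\dots:0)$,
$$
\Supp E\subseteq\Supp(F(\mathcal I_W)-F(\mathfrak b))
=\psi^{-1}(o)\subseteq f^{-1}(W).
$$
Put $\mathcal F=f_*\cO_E(-\lfloor\Delta_1\rfloor)$. By \ref{basic} (i),
the divisors $L=mH-\lfloor\Delta_2\rfloor$ and
$L+E=mH-\lfloor\Delta_1\rfloor$ are adjoint along $W$ for every integer
$m$. By Theorem \ref{local}, $\mathcal F(mD)$ has no higher cohomology
for any $m$, including $m=0$. The support of $\mathcal F$ lies in $W$,
where $D$ is numerically trivial. So twisting by $D$ does not change the
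Euler characteristic \cite[Chapter II, \S 2, Theorem 1]{kleiman}, and
$$
h^0(Z,\mathcal F(mD))=\chi(\mathcal F(mD))=\chi(\mathcal F)
=h^0(Z,\mathcal F).
$$

This number is positive. Indeed, the rational function $1$ is a section
of $\cO_Y(-\lfloor\Delta_1\rfloor)$ on a neighborhood of
$f^{-1}(\Sigma)$, because $\Delta_1$ is klt over $\Sigma$. It is not a
section of $\cO_Y(-\lfloor\Delta_2\rfloor)$ there, because $\Delta_2$ is
not klt over $\Sigma$. Since $E$ lies over $\Sigma$, it gives a non-zero
global section of the quotient $\cO_E(-\lfloor\Delta_1\rfloor)$.

Now take $m\gg 0$, so that $L$ is adjoint. By Corollary \ref{lift} (1), a
non-zero section of $\mathcal F(mD)$ lifts to a section of
$\cO_Y(mH-\lfloor\Delta_1\rfloor)$ that does not lie in
$\cO_Y(mH-\lfloor\Delta_2\rfloor)$. In other words, there is a divisor
$\Gamma\sim mH$ with
$$
\Gamma\geq\lfloor\Delta_1\rfloor\quad\text{and}\quad
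\Gamma\not\geq\lfloor\Delta_2\rfloor.
$$
Since $\lfloor\Delta_1\rfloor\geq\lfloor B\rfloor\geq-\lceil B_-\rceil$,
the saturation condition (2) shows that $\Gamma$ is effective. Hence
$\Gamma$ contains $f^{-1}(\Sigma)$. Each component of $E$ therefore has
coefficient at least one in $\Gamma$, while it has coefficient at most
one in $\lfloor\Delta_2\rfloor$. Along all other prime divisors,
$\lfloor\Delta_2\rfloor$ agrees with $\lfloor\Delta_1\rfloor$. So
$\Gamma\geq\lfloor\Delta_2\rfloor$, a contradiction. Thus
$\Sigma=\emptyset$.
\end{proof}

\section{Base point free theorem; general case}\label{sec4}

We first recall what abundance means and what it provides.

\begin{defn}[Abundant divisor]
For a nef $\Q$-Cartier $\Q$-divisor $L$ on a complete normal variety,
$\nu(L)$ is the largest $e$ such that $L^e\cdot V>0$ for some subvariety
$V$ of dimension $e$. The Iitaka dimension satisfies
$\kappa(L)\leq\nu(L)$, and $L$ is {\em abundant} when the two are equal.
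A $\pi$-nef divisor is {\em $\pi$-abundant} when it is abundant on the
generic fiber of $\pi$.
\end{defn}

The following is \cite[Proposition 2.1]{kawamata}. For the relative form,
see \cite[Proposition 6-1-3 and Remark 6-1-4]{kmm} or
\cite[Lemma 6]{nakayama}. It concerns an arbitrary nef and abundant
divisor, and involves neither $K_X$ nor a boundary.

\begin{prop}[Kawamata]\label{good}
Let $\pi:X\to S$ be a proper surjective morphism of normal varieties, and
let $L$ be a $\pi$-nef and $\pi$-abundant $\Q$-Cartier $\Q$-divisor on
$X$. Then there are non-singular varieties $Y$ and $Z$ projective over
$S$, a birational morphism $\mu:Y\to X$ and a surjective morphism
$f:Y\to Z$ over $S$, and a $\Q$-divisor $M$ on $Z$, nef and big over $S$,
such that $\mu^*L\sim_{\Q}f^*M$.
\end{prop}

When $B$ is effective, we have $B_-=0$ and the condition (e) below is
automatic. So the next theorem contains Theorem \ref{main}. The labels of
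the conditions follow \cite{fujino-bpf}.

\begin{thm}\label{general}
Let $(X,B)$ be a sub lc pair and let $\pi:X\to S$ be a proper surjective
morphism of varieties. Let $H$ be a $\Q$-Cartier $\Q$-divisor on $X$ that
satisfies {\em (a)}, {\em (b)}, {\em (c)}, and {\em (f)} of Theorem
\ref{main}, as well as
\begin{itemize}
\item[(e)] $($Saturation condition$)$
$\pi_*\cO_X(mH+\lceil B_-\rceil)=\pi_*\cO_X(mH)$ for all sufficiently
divisible positive integers $m$.
\end{itemize}
Then $H$ is $\pi$-semi-ample.
\end{thm}

\begin{proof}
We may assume that $S$ is affine and, by Stein factorization, normal. Put
$$
L_1=H-(K_X+B),\qquad L'=aH-(K_X+B),\qquad L_2=L_1+L'.
$$
These divisors are $\pi$-nef, and so is $2L'-L_2=(a-1)H$. On the generic
fiber, (b) and (c) give
$$
\nu(L_1)=\kappa(L_1)\leq\kappa(L_2)\leq\nu(L_2)\leq\nu(L')=\nu(L_1).
$$
Hence $L_2$ is $\pi$-abundant too.

Apply Proposition \ref{good} to $L_1$ and to $L_2$, and take a common
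model. We obtain a log resolution $\mu:Y\to X$ of $(X,B)$, with $Y$
projective over $S$, and surjections $f_i:Y\to Z_i$ such that
$\mu^*L_i\sim_{\Q}f_i^*M_i$ with $M_i$ nef and big. Let $f:Y\to Z$ be
the Stein factorization of $Y\to Z_1\times_SZ_2$, and let $p_i:Z\to Z_i$
be the projections. We put
$$
D=\frac{p_2^*M_2-2p_1^*M_1}{a-1},\qquad
M=\frac{p_1^*M_1+p_2^*M_2}{3},
$$
and $K_Y+B_Y=\mu^*(K_X+B)$. Then
$$
\mu^*H\sim_{\Q}f^*D,\qquad
\frac{a+2}{3}\,\mu^*H-(K_Y+B_Y)\sim_{\Q}f^*M.
$$
In particular, $D$ and $M$ are nef. Each $M_i$ is the sum of an ample and
an effective $\Q$-divisor. Since each $p_i$ is surjective and $(p_1,p_2)$
is finite, the same is true of $M$. So $M$ is big.

Replace $H$ and $D$ by a sufficiently divisible common multiple, so that
both are Cartier and $\mu^*H\sim f^*D$. We check the hypotheses of
Theorem \ref{fibered} for $(Y,B_Y)$. We have just proved (1). The
condition (2) follows from (e), since
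$\mu_*\lceil(B_Y)_-\rceil=\lceil B_-\rceil$. The condition (3) follows
from (f), since $\mu$ maps the reduced divisor $B_Y^{=1}$ into
$\Nklt(X,B)$. Therefore $D$ is semi-ample, and so are $\mu^*H$ and $H$.
\end{proof}

We end by comparing Theorem \ref{general} with Fujino's statements for
sub pairs.

\begin{rem}
If $X$ is non-singular and $\Supp B$ is snc, then the sheaf
$\cO_X(\lceil\mathbf A^*(X,B)\rceil)$ of \cite{fujino-bpf} is
$\cO_X(\lceil B_-\rceil)$. So Theorem \ref{general} gives
\cite[Theorem 6.2]{fujino-bpf} and, after passing to a log resolution,
\cite[Theorem 4.4]{fujino-bpf}. Both of those theorems have a further
hypothesis (d), namely that $f_*\cO_Y(\lceil\mathbf A^*(Y,B_Y)\rceil)$
has rank one for the Iitaka fibration $f$. It is needed there for the
canonical bundle formula. Theorem \ref{general} shows that it can be
dropped, as was anticipated for sub klt pairs in
\cite[Remark 4.10]{fujino-bpf}.
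\end{rem}

\end{document}
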